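\documentclass[11pt,letterpaper,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\lra}{\longrightarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Eisenbud--Ulrich conjecture and tensor powers]{The Eisenbud--Ulrich conjecture\\ and tensor powers of a linear presentation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
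We give a short proof of Yang's theorem, conjectured by Eisenbud and Ulrich, that the $n$-th power of a linearly presented $\mathfrak{m}$-primary ideal in $n+1$ variables is a power of $\mathfrak{m}$. We write down explicit cycles in a tensor power of the presentation and observe that they are boundaries for degree reasons. The same argument proves the Eisenbud--Huneke--Ulrich conjecture, which Yang also settled in characteristic zero. A second choice of cycles extends both results to every characteristic.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $S=\CC[x_0,\dots,x_n]$ and $\m=(x_0,\dots,x_n)$, and let $I$ be the ideal generated by linearly independent forms $f_0,\dots,f_m$ of a common degree $d\ge 1$. The ideal $I$ is \textbf{$\m$-primary} if $\sqrt I=\m$. By the Nullstellensatz, this happens exactly when the $f_i$ define a morphism
\[\phi\colon\PP^n\lra\PP^m.\]
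It is \textbf{linearly presented} if every relation among the $f_i$ is a consequence of relations with linear coefficients. Eisenbud, Huneke, and Ulrich proved that these two conditions force $I^t=\m^{td}$ for $t\gg0$ \cite[Theorem~1.2]{EHU}, and Eisenbud and Ulrich predicted that $t=n$ is enough \cite[Conjecture~1.1]{EHU}. After the cases $n\le2$ \cite{EHU} and $n\le3$ \cite{Y1}, Yang confirmed the prediction in the following form. The purpose of this note is to give a simpler proof.

\begin{thmx}[Yang \cite{Y2}]\label{thm:A}
Let $I$ be $\m$-primary and linearly presented. Then $I^t=\m^{td}$ whenever $t\ge n$. In addition,
\begin{enumerate}
    \item $I$ requires at least $nd+1$ generators;
    \item the homogeneous coordinate ring of $\phi(\PP^n)$ has Castelnuovo--Mumford regularity at most $n$.
\end{enumerate}
\end{thmx}

\noindent The exponent $n$ cannot be lowered in general \cite[Examples~3.7 and~3.8]{Y2}.

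\subsection*{Outline of the Proof}
Regard the presentation of $I$ as a complex $C\colon C_2\to C_1\to S$, and let $D=C^{\otimes t}$ with $t\ge n$. Fix $0\le r<t$.
\begin{enumerate}
    \item On $\PP^n$, the complex $D$ is exact except at its left end. The cohomology of line bundles then gives $H_r(D)_{td}=0$.
    \item If $e\in C_1$ maps to a nonzero $f\in I_d$, then $z=\partial\big(e^{\otimes(r+1)}\otimes1^{\otimes(t-r-1)}\big)/f$ is a cycle of $D$. By (1), $gz$ is a boundary for every form $g$ of degree $(t-r)d$. Reading off one component yields $gf^r\in I^{r+1}$.
\end{enumerate}
The powers $f^r$ generate $I^r$, so the ideals $S\supseteq I\supseteq\cdots\supseteq I^t$ all agree in degree $td$.

\subsection*{Stabilization of powers}
It takes no extra work to allow more linear syzygies. For $p\ge1$, let
\begin{equation}\label{eq:C}
    C\colon\quad 0\lra C_{p+1}\overset{\partial}{\lra}\cdots\overset{\partial}{\lra}C_1\overset{\partial}{\lra}C_0=S\lra0
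\end{equation}
be obtained by truncating the linear strand of the minimal free resolution of $I$ and composing with $I\subseteq S$. Thus $\partial(C_1)=I$, and $C_i$ is a direct sum of copies of $S(-d-i+1)$ for $i\ge1$. The resolution of $I$ is \textbf{linear for $p$ steps} if $C$ agrees with the minimal free resolution of $S/I$ in homological degrees $\le p+1$. For $p=1$ this is linear presentation. Following \cite{Y1}, the resolution of an $\m$-primary ideal is \textbf{virtually linear for $p$ steps} under the weaker condition that the sheafification of $C$ is exact in homological degrees $\le p$. We prove the next statement, which contains the Eisenbud--Huneke--Ulrich conjecture \cite[Conjecture~1.4]{EHU} over $\CC$.

\begin{thmx}[Yang \cite{Y3}]\label{thm:B}
Let $I$ be an $\m$-primary ideal whose resolution is virtually linear for $p\ge1$ steps. Then $I^t=\m^{td}$ whenever $tp\ge n$.
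\end{thmx}

The proof of Theorem~\ref{thm:A} in \cite{Y2} combines a regularity bound from \cite{Y1}, three vanishing lemmas for symmetric and exterior powers of higher syzygy bundles, and a global generation theorem. The later proof in \cite{Y3} is the simplest one we know of, and the closest to ours. It uses exact sequences of hook Schur complexes, a vanishing lemma for hypercohomology, the spectral sequence of a double complex built from symmetric and exterior powers, and two lemmas from \cite{Y1}.

We owe step (1) of the outline to these papers. Yang also truncates the resolution and plays the exactness of a $t$-fold product against the dimension of $\PP^n$; see especially the proof of \cite[Lemma~3.1]{Y3}. Studying powers through degree bounds for the homology of a tensor product goes back to \cite{EHU}. Our contribution is step (2), Lemma~\ref{lem:cycle}, which detects $I^r/I^{r+1}$ in the homology of the ordinary tensor power. It makes Schur complexes, hypercohomology, and spectral sequences unnecessary. It was suggested by the known link between the $I$-adic filtration and the Amitsur complex of derived tensor powers of $S/I$ (see \cite{Car}), although none of that theory is used.

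\subsection*{Arbitrary characteristic}
We need characteristic zero only to know that $I^r$ is generated by $r$-th powers. When the resolution itself is linear for $p$ steps, this can be avoided.

\begin{thmx}\label{thm:C}
Replace $\CC$ by an arbitrary field, and let $I$ be an $\m$-primary ideal whose resolution is linear for $p\ge1$ steps. Then $I^t=\m^{td}$ whenever $tp\ge n$. Moreover, Theorem~\ref{thm:A} holds over every field.
\end{thmx}

\noindent We are not aware of an earlier proof in positive characteristic. The additional argument is in Section~\ref{sec:char}, and Theorems~\ref{thm:A} and~\ref{thm:B} do not depend on it.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and Conventions}
From now on $I$ is $\m$-primary and generated in degree $d$. We assume $n\ge1$, since for $n=0$ we have $I=\m^d$ and all the statements are immediate. Complexes are indexed homologically, and their differentials preserve the internal grading. We write $H_r(D)_j$ for the part of internal degree $j$ in the $r$-th homology of $D$, and $\widetilde D$ for the associated complex of sheaves on $\PP^n$. Tensor products are over $S$, with the sign rule $\partial(a\otimes b)=\partial a\otimes b+(-1)^ia\otimes\partial b$ for $a$ of homological degree $i$.

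\subsection{Complexes and sheaf cohomology}
We use three facts about cohomology on $\PP^n$ \cite[Theorems~III.5.1 and~III.2.7]{Har}: we have $H^0(\mc O(b))=S_b$; we have $H^q(\mc O(b))=0$ if $q\ge1$ and $b\ge-q$; and $H^{n+1}$ vanishes on every sheaf. The next lemma is a standard diagram chase; compare \cite[\S1]{GLP} and \cite[Appendix~B]{Laz}.

\begin{lemma}\label{lem:chase}
Let $D$ be a complex of finitely generated graded free $S$-modules, and let $a$ be an integer such that each $D_i$ is generated in degrees $\le a+i$. If $\widetilde D$ is exact in homological degrees $r,\dots,r+n$, then $H_r(D)_j=0$ for all $j>a+r$.
\end{lemma}

\begin{proof}
Put $\mc D=\widetilde D(j)$ and $\mc Z_i=\ker(\mc D_i\to\mc D_{i-1})$. Since $H^0(\mc D_i)=(D_i)_j$, the space $H_r(D)_j$ is the cokernel of $H^0(\mc D_{r+1})\to H^0(\mc Z_r)$. For $0\le q\le n$, the sequence
\[0\lra\mc Z_{r+q+1}\lra\mc D_{r+q+1}\lra\mc Z_{r+q}\lra0\]
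is exact. Its middle term is a sum of line bundles $\mc O(b)$ with $b\ge j-(a+r+q+1)\ge-q$, so $H^q(\mc D_{r+q+1})=0$ for $q\ge1$. The connecting maps therefore give injections
\[H_r(D)_j\hookrightarrow H^1(\mc Z_{r+1})\hookrightarrow H^2(\mc Z_{r+2})\hookrightarrow\cdots\hookrightarrow H^{n+1}(\mc Z_{r+n+1})=0.\qedhere\]
\end{proof}

\subsection{Castelnuovo--Mumford regularity}
For a finitely generated graded module $M$ over a standard graded polynomial ring $R$, the \textbf{regularity} can be read from local cohomology \cite[Chapter~4]{Eis}:
\begin{equation}\label{eq:reg}
    \reg(M)=\max\{i+j : H^i_{R_+}(M)_j\ne0\}.
\end{equation}

\section{Powers of an ideal}\label{sec:powers}

In this section the resolution of $I$ is virtually linear for $p$ steps, and $C$ is the complex \eqref{eq:C}. Fix $t\ge1$ and set
\[D=C^{\otimes t},\qquad\text{so that}\qquad D_i=\bigoplus_{i_1+\cdots+i_t=i}C_{i_1}\otimes\cdots\otimes C_{i_t}.\]

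\subsection{A vanishing lemma}
We first bound the degrees in which $D$ has homology.

\begin{lemma}\label{lem:vanishing}
If $r+n<t(p+1)$ and $j>t(d-1)+r$, then $H_r(D)_j=0$.
\end{lemma}

\begin{proof}
A stalk of $\widetilde C$ is a complex of free modules over a local ring that is exact in degrees $\le p$. Splitting its differentials one at a time from the right, we write it as the direct sum of a contractible complex and a free module in degree $p+1$. A tensor product with a contractible factor is contractible, so $\widetilde D$ is exact in all degrees $<t(p+1)$.

Each $C_i$, including $C_0$, is generated in degrees $\le d-1+i$. Hence $D_i$ is generated in degrees $\le t(d-1)+i$, and Lemma~\ref{lem:chase} applies with $a=t(d-1)$.
\end{proof}

\subsection{Powers of $I$}
The homology of $D$ controls the successive quotients $I^r/I^{r+1}$, where $I^0=S$.

\begin{lemma}\label{lem:cycle}
Let $0\le r<t$. If $H_r(D)_j=0$, then $(I^r)_j=(I^{r+1})_j$.
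\end{lemma}

\begin{proof}
Define an $S$-linear map $\psi\colon D_r\to S$ on the summand $C_1^{\otimes r}\otimes C_0^{\otimes(t-r)}$ by
\[\psi(c_1\otimes\cdots\otimes c_r\otimes1\otimes\cdots\otimes1)=(\partial c_1)\cdots(\partial c_r),\]
and let it be zero on all other summands. A summand of $D_{r+1}$ can contribute to $\psi\circ\partial$ only if it is obtained from this one by raising a single index. If a factor $C_1$ is raised to $C_2$, the contribution is zero because $\partial^2=0$. If a factor $C_0$ is raised to $C_1$, the contribution is a sum of products of $r+1$ elements of $I$. Therefore
\begin{equation}\label{eq:boundaries}
    \psi(\partial D_{r+1})\subseteq I^{r+1}.
\end{equation}

Let $0\ne f\in I_d$, and choose $e\in C_1$ of degree $d$ with $\partial e=f$. Then
\[\partial\big(e^{\otimes(r+1)}\otimes1^{\otimes(t-r-1)}\big)=fz,\qquad\text{where}\quad z=\sum_{i=0}^r(-1)^i\,e^{\otimes i}\otimes1\otimes e^{\otimes(r-i)}\otimes1^{\otimes(t-r-1)}\in D_r.\]
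Since $f\,\partial z=0$ and the terms of $D$ are free, $z$ is a cycle. It has internal degree $rd$. Only the term $i=r$ contributes to $\psi(z)$, so $\psi(z)=(-1)^rf^r$.

For every $g\in S_{j-rd}$, the cycle $gz$ has internal degree $j$, so it is a boundary by hypothesis. By \eqref{eq:boundaries}, we get $gf^r\in I^{r+1}$. In characteristic zero the $r$-th powers span $\Sym^r(I_d)$, by polarization. Hence the elements $gf^r$ span $(I^r)_j$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $tp\ge n$. For $0\le r<t$ we have $r+n<t(p+1)$ and $td>t(d-1)+r$, so $H_r(D)_{td}=0$ by Lemma~\ref{lem:vanishing}. Lemma~\ref{lem:cycle} now gives
\[S_{td}=I_{td}=(I^2)_{td}=\cdots=(I^t)_{td}.\]
As $I^t$ is generated in degree $td$, it equals $\m^{td}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The equality $I^t=\m^{td}$ for $t\ge n$ is the case $p=1$ of Theorem~\ref{thm:B}. We deduce the other two assertions essentially as in \cite{Y2}. The map $\Sym^n(I_d)\to S_{nd}$ is onto and $\dim I_d=m+1$, so $\binom{m+n}{n}\ge\binom{nd+n}{n}$. Thus $m\ge nd$, which is (1).

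For (2), let $R=\Sym(I_d)$. The coordinate ring $A=\bigoplus_{j\ge0}(I^j)_{jd}$ of $\phi(\PP^n)$ is an $R$-submodule of $B=\bigoplus_{j\ge0}S_{jd}$, and $B/A$ vanishes in degrees $\ge n$. Computing with the \v{C}ech complex on $f_0,\dots,f_m$, we find
\[H^i_{R_+}(B)_j=H^i_I(S)_{jd}=H^i_\m(S)_{jd},\]
which is zero unless $i=n+1$ and $j<0$. Since $B/A$ has finite length, the only local cohomology modules of $A$ that can be nonzero are
\[H^1_{R_+}(A)\cong B/A\qquad\text{and}\qquad H^{n+1}_{R_+}(A)\cong H^{n+1}_{R_+}(B).\]
They lie in degrees $\le n-1$ and $\le-1$, respectively, so $\reg(A)\le n$ by \eqref{eq:reg}.
\end{proof}

\begin{remark}
The two lemmas also bound the regularity of the lower powers. Given $s\ge1$, take $t=\max\{s,\lceil(n+s)/(p+1)\rceil\}$. Both lemmas apply for $0\le r<s$ and $j\ge t(d-1)+s$, so $(S/I^s)_j=0$ for these $j$. Equivalently,
\[\reg(I^s)\le s+(d-1)\max\left\{s,\left\lceil\frac{n+s}{p+1}\right\rceil\right\}.\]
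The case $s=1$ is \cite[Theorem~1.3]{Y1}, the bound that serves as an input in \cite{Y2}.
\end{remark}

\section{Arbitrary characteristic}\label{sec:char}

Let $S$ now be a polynomial ring over any field. The arguments above remain valid except for the appeal to polarization in Lemma~\ref{lem:cycle}. We avoid it by constructing a cycle for each product of generators.

\begin{lemma}\label{lem:products}
Assume that the resolution of $I$ is linear for $p\ge1$ steps, and let $0\le r<t$. For any $h_1,\dots,h_r\in I_d$, there is a cycle $z\in D_r$ of internal degree $rd$ with $\psi(z)=h_1\cdots h_r$.
\end{lemma}

\begin{proof}
Let $F$ be the minimal free resolution of $S/I$. Then $C=F_{\le p+1}$, and $D$ is a subcomplex of $F^{\otimes t}$. Let $K$ be the Koszul complex on $h_1,\dots,h_r$, and lift $S/(h_1,\dots,h_r)\to S/I$ to a graded chain map $\alpha\colon K\to F$ with $\alpha_0=\operatorname{id}_S$.

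The complex $K^{\otimes t}$ is again a Koszul complex. It is the exterior algebra on elements $e_i^{(l)}$ with $\partial e_i^{(l)}=h_i$, where $1\le i\le r$ and the superscript $1\le l\le t$ records the tensor factor. The element
\[w=\big(e_1^{(1)}-e_1^{(2)}\big)\wedge\big(e_2^{(2)}-e_2^{(3)}\big)\wedge\cdots\wedge\big(e_r^{(r)}-e_r^{(r+1)}\big)\]
is a product of cycles, so $z=\alpha^{\otimes t}(w)$ is a cycle of internal degree $rd$. Each superscript occurs in at most two factors of $w$, so $z$ lies in $(F_{\le2})^{\otimes t}\subseteq D$.

In the expansion of $w$, only $e_1^{(1)}\wedge\cdots\wedge e_r^{(r)}$ has superscripts exactly $1,\dots,r$, because the superscripts of any other term have a larger sum. Hence $\psi(z)=h_1\cdots h_r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Suppose that $0\le r<t$ and $H_r(D)_j=0$. With $z$ as in Lemma~\ref{lem:products} and $g\in S_{j-rd}$, the cycle $gz$ is a boundary, so $gh_1\cdots h_r\in I^{r+1}$ by \eqref{eq:boundaries}. These products span $(I^r)_j$. Thus Lemma~\ref{lem:cycle} holds for $I$, and the proofs of Theorems~\ref{thm:B} and~\ref{thm:A} apply unchanged.
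\end{proof}

\end{document}
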